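\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\eend}{end}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\Mt}{\widetilde M}
\newcommand{\Hb}{\widehat H_\beta}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\g}{\mathfrak g}

\title{Short proofs of Fujita's theorems\\ on affine quasi-hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

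\begin{document}
\maketitle

\begin{abstract}
Fujita classified the tilting modules of an affine quasi-hereditary algebra that is finite over its centre. From this he deduced a criterion for an exact functor to be an equivalence, and then the full faithfulness of the Arakawa--Suzuki functor. We give short, mutually independent proofs of all three theorems. The first rests on a reordering of the graded simple modules, and the other two on a dimension count. The equivalence criterion turns out to need no hypothesis on the centres and no compatibility of the partial orders.
\end{abstract}

\section{Introduction}

We prove the following three theorems. Definitions are recalled in Sections 2 and 5. All categories and functors are linear over a field $\kk$.

\begin{theorem}\label{A}
Let $H$ be a graded affine quasi-hereditary algebra with poset $\Pi$, finitely generated as a module over its centre. For each $\pi\in\Pi$ there is an indecomposable tilting module $T(\pi)$, unique up to isomorphism and shift, whose $\Delta$-filtration consists of one shift of $\Delta(\pi)$ and shifts of modules $\Delta(\sigma)$ with $\sigma<\pi$. Every tilting module is a finite direct sum of shifts of the $T(\pi)$. The algebra $\eend(T(\pi))$ is graded local with residue field $\kk$.
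\end{theorem}

\begin{theorem}\label{B}
Let $\cC$ and $\cC'$ be the module categories of two affine quasi-hereditary algebras, both graded or both complete. Let $\Phi\colon\cC\to\cC'$ be an exact functor that induces a bijection on isomorphism classes of standard modules and a bijection on isomorphism classes of proper costandard modules. Then $\Phi$ is an equivalence.
\end{theorem}

\begin{theorem}\label{C}
Let $\lambda_1\ge\dots\ge\lambda_m>0$ be integers. The Arakawa--Suzuki functor is a fully faithful functor from the block $\Ot_\lambda$ of the deformed category $\mathcal O$ of $\mathfrak{gl}_m(\C)$ to finitely generated modules over the completed degenerate affine Hecke algebra $\Hb$.
\end{theorem}

\paragraph{Previous results.}
These theorems are due to Fujita \cite[Theorems 3.6, 3.9 and 5.18]{Fu}. The first two are the main results, Theorems 1.1 and 1.2, of that paper. His version of Theorem~\ref{B} assumes in addition that both algebras are finite over their centres and that the bijections preserve the partial orders. It is used in that form in \cite{Fu2,Na}. I know of no later proof of these theorems.

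The hard step in Theorem~\ref{A} is an $\Ext^1$ criterion for infinite proper costandard filtrations. Fujita reduces it to Kleshchev's finite length case by two nested inductions, which involve inverse limits, higher Ext groups and a limit of filtrations \cite[Lemma 3.4]{Fu}. For positively graded algebras, Mazorchuk \cite[Theorem 2]{Ma} had proved the criterion by induction on the poset, with a separate argument to interleave infinite filtrations. Brundan \cite{Br} proves related criteria for algebras with a graded triangular basis.

Fujita obtains his equivalence criterion from Theorem~\ref{A}, tilting resolutions, finite global dimension and an equivalence $K^b(\mathrm{Tilt})\simeq D^b(\cC)$. His proof of Theorem~\ref{C} uses the criterion and the affine quasi-heredity of $\Hb$, which rests on the theory of KLR algebras \cite{BK,BKM,Ka}.

\paragraph{What is new.}
\begin{enumerate}
\item For Theorem~\ref{A}, we combine weight and degree into a single integer, the height. Proper costandard modules can then be removed one at a time, highest first. This proves the filtration criterion with no induction on the poset, no higher Ext groups, no rearranging of filtrations and no appeal to the finite length case.
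\item For Theorem~\ref{B}, we replace tilting theory and derived categories by a dimension count (Lemma~\ref{count}). This also removes Fujita's two extra hypotheses.
\item For Theorem~\ref{C}, we apply the same count directly. It assumes nothing about the target abelian category, so KLR algebras and the quasi-heredity of $\Hb$ are not needed.
\end{enumerate}

No result of \cite{Fu} is used. Several ingredients are classical. The universal extensions and the Fitting argument in Section 4 are Ringel's \cite{Ri} (see also \cite[Appendix]{Do}), and the use of the centre there is Fujita's. The eigenvalue computation in Section 5 is a variant of those in \cite{AS,Su,Fu}. A finite-dimensional antecedent of Theorem~\ref{B} is the comparison theorem of Parshall and Scott \cite{PS}.

\section{Definitions and background}

Let $H$ be a left Noetherian $\Z$-graded algebra with $\dim H_d<\infty$ for all $d$ and $H_d=0$ for $d\ll0$. Let $\cC$ be the category of finitely generated graded $H$-modules, with shift functor $q$. We write $\Hom$ and $\Ext^1$ for the degree zero spaces, which are finite-dimensional. We write $\hom$, $\ext^1$ and $\eend$ for the sums over all degrees.

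Let $L(\pi)$, for $\pi$ in a finite poset $\Pi$, be the simple modules up to shift. As in \cite{Fu}, their endomorphism rings are assumed to be $\kk$. Let $P(\pi)$ be the projective cover of $L(\pi)$, and $I(\pi)$ its injective hull among all graded modules. The multiplicity of $q^dL(\pi)$ as a composition factor of $M$ is $\dim\Hom(q^dP(\pi),M)$.

The \emph{standard module} $\Delta(\pi)=P(\pi)/K(\pi)$ is the largest quotient of $P(\pi)$ whose composition factors are shifts of $L(\sigma)$ with $\sigma\le\pi$. The \emph{proper costandard module} $\nabla(\pi)$ is the largest submodule of $I(\pi)$ such that the composition factors of $\nabla(\pi)/L(\pi)$ are shifts of $L(\sigma)$ with $\sigma<\pi$. (We omit the customary bar on $\nabla$.) Put $\Lambda=\Pi\times\Z$. For $a=(\pi,d)$ write $L(a)=q^dL(\pi)$, and likewise for $P$, $K$, $\Delta$, $\nabla$. All $\Delta(a)$ are called standard, and all $\nabla(a)$ proper costandard.

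A \emph{$\Delta$-filtration} of $M$ is a finite or infinite chain $M=M_0\supset M_1\supset\cdots$ with zero intersection and standard factors. A \emph{$\nabla$-filtration} is defined in the same way. A module in $\cC$ is \emph{tilting} if it has both. The algebra $H$ is \emph{affine quasi-hereditary} if, for all $\pi$:
\begin{itemize}
\item $K(\pi)$ has a $\Delta$-filtration by shifts of $\Delta(\sigma)$ with $\sigma>\pi$;
\item $B_\pi=\eend(\Delta(\pi))$ is a polynomial ring on finitely many generators of positive degree;
\item each $\hom(P(\sigma),\Delta(\pi))$ is free of finite rank over $B_\pi$.
\end{itemize}

We use the following basic facts, which are also the starting point of \cite{Fu}. They are due to Kleshchev \cite[\S\S2--3 and Theorems B, D, E of the introduction]{Kl}.
\begin{itemize}
\item[(F1)] Every $M\in\cC$ has a projective cover, which is a finite sum of modules $P(a)$. If $M\neq0$, it has a simple quotient. We have $\rad M=(\rad H)M$, each $M/\rad^rM$ has finite length, and $M=\varprojlim M/\rad^rM$ in $\cC$.
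\item[(F2)] $P(a)$ has a finite $\Delta$-filtration, $\Delta(a)$ has head $L(a)$, and $\nabla(a)$ has finite length and socle $L(a)$.
\item[(F3)] $\dim\Hom(\Delta(a),\nabla(b))=\delta_{ab}$ and $\Ext^1(\Delta(a),\nabla(b))=0$.
\item[(F4)] All $\Delta$-filtrations are finite. Direct summands of $\Delta$-filtered modules are $\Delta$-filtered. We have $\ext^1(\Delta(\sigma),\Delta(\pi))=0$ unless $\sigma<\pi$.
\end{itemize}
By (F3), a module $M$ with a finite $\Delta$-filtration satisfies
\begin{equation}\label{mult}
\Ext^1(M,\nabla(a))=0,\qquad (M:\Delta(a))=\dim\Hom(M,\nabla(a)).
\end{equation}

In the \emph{complete} setting \cite[\S2]{Na}, $H$ is ungraded, left Noetherian, and complete with respect to its radical, which has finite codimension. Here $\Lambda=\Pi$, the filtrations of the $K(\pi)$ are finite, and the $B_\pi$ are power series rings. Theorem~\ref{B} uses only (F1)--(F3), which hold in both settings.

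We recall why the assertions about $\nabla$ hold in either setting. If $\hom(\Delta(\sigma),\nabla(\pi))\ne0$, then $\sigma\le\pi\le\sigma$. Since $\hom(P(\pi),\nabla(\pi))=\kk$, this gives the first half of (F3). If $\sigma\not<\pi$, then $\hom(K(\sigma),\nabla(\pi))=0$. If $\sigma<\pi$, then $\hom(\Delta(\sigma),I(\pi)/\nabla(\pi))=0$ by the maximality of $\nabla(\pi)$. Each of these two spaces maps onto $\ext^1(\Delta(\sigma),\nabla(\pi))$, which gives the second half. Finally, $\nabla(\pi)=\hom(H,\nabla(\pi))$ is finite-dimensional by \eqref{mult}.

\section{A dimension count, and the proof of Theorem~\ref{B}}

\begin{lemma}\label{count}
Let $\mathcal A$ be an abelian category with two families of objects $\Delta(a)$, $\nabla(a)$ such that
\begin{itemize}
\item every simple object embeds in some $\nabla(a)$;
\item every object is a quotient of a projective $P$ with a finite $\Delta$-filtration in which each $\Delta(a)$ occurs $\dim\Hom(P,\nabla(a))$ times.
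\end{itemize}
Let $\Phi$ be a faithful exact functor from $\mathcal A$ to any abelian category, and suppose that
\[
\dim\Hom(\Phi\Delta(a),\Phi\nabla(b))\le\delta_{ab}\quad\text{for all }a,b.
\]
Then $\Hom(M,N)\to\Hom(\Phi M,\Phi N)$ is bijective for all $M$ and all $N$ of finite length. The same holds if $N=\varprojlim N_r$ and $\Phi N=\varprojlim\Phi N_r$, with each $N_r$ of finite length.
\end{lemma}

\begin{proof}
The map is always injective. Call $(M,N)$ \emph{full} if it is bijective. If $(M,N)$ is full, so is $(M/M',N')$ for any subobjects $M'\subset M$ and $N'\subset N$. Indeed, a map $\Phi(M/M')\to\Phi N'$ gives a map $\Phi M\to\Phi N$, which equals $\Phi f$ for some $f$. By faithfulness, $f$ kills $M'$ and lands in $N'$.

So we may assume that $M=P$ is a projective as in the hypothesis. Left exactness of $\Hom$ gives
\[
\dim\Hom(\Phi P,\Phi\nabla(b))\le(P:\Delta(b))=\dim\Hom(P,\nabla(b))<\infty .
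\]
Hence $(P,\nabla(b))$ is full, and therefore so is $(P,L)$ for every simple $L$. If $N$ has composition factors $L_1,\dots,L_s$, then
\[
\dim\Hom(\Phi P,\Phi N)\le\sum_i\dim\Hom(\Phi P,\Phi L_i)=\sum_i\dim\Hom(P,L_i)=\dim\Hom(P,N)<\infty.
\]
So $(P,N)$ is full. The last assertion follows by taking limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Use primes for objects of $\cC'$, labelled so that $\Phi\Delta(a)\cong\Delta'(a)$.

\emph{Simple modules.} The module $\Phi L(a)$ is a quotient of $\Delta'(a)$ and a submodule of $\Phi\nabla(a)$, which is some $\nabla'(b)$. By (F3), either $\Phi L(a)=0$, or $b=a$ and $\Phi L(a)\cong L'(a)$. Now $\nabla'(a)$ is the image under $\Phi$ of a module of finite length. So $L'(a)$ is a composition factor of some $\Phi L(c)$, and necessarily $c=a$. Thus
\[
\Phi L(a)\cong L'(a),\qquad \Phi\nabla(a)\cong\nabla'(a)\qquad\text{for all }a.
\]
Every nonzero module has a simple quotient, so $\Phi$ kills no nonzero module. Being exact, it is faithful, and Lemma~\ref{count} applies.

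\emph{Projective modules.} Let $P=P(a)$. By the lemma, $\dim\Hom(\Phi P,L'(b))=\delta_{ab}$, so $\Phi P\cong P'(a)/K$ with $K\subset\rad P'(a)$. By the lemma and the projectivity of $P$, the map
\[
\Hom(\Phi P,\Phi\nabla(b))\to\Hom\bigl(\Phi P,\Phi(\nabla(b)/L(b))\bigr)
\]
is onto. Also $\Ext^1(\Phi P,\Phi\nabla(b))=0$ by \eqref{mult}. Hence
\[
\Hom(K,L'(b))\cong\Ext^1(\Phi P,L'(b))=0\quad\text{for all }b.
\]
So $K=0$ and $\Phi P(a)\cong P'(a)$.

\emph{Conclusion.} The submodule $\Phi(\rad P(a))$ of $P'(a)$ is maximal, so it is the radical. Surjections map radicals onto radicals, so $\Phi(\rad N)=\rad\Phi N$ for every $N$. By (F1), the lemma applies with $N_r=N/\rad^rN$. Thus $\Phi$ is fully faithful. Every object of $\cC'$ is the cokernel of a map between projectives. That map is of the form $\Phi f$, so the object is isomorphic to $\Phi(\operatorname{coker}f)$.
\end{proof}

\section{Heights, and the proof of Theorem~\ref{A}}

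In this section $H$ is graded affine quasi-hereditary. Fix a $\Delta$-filtration of each $K(\pi)$, and shift it to obtain one of each $K(a)$.

\begin{lemma}\label{height}
There is a function $\hgt\colon\Lambda\to\Z$, the \emph{height}, with the following properties.
\begin{itemize}
\item[(i)] If $L(b)$ is a composition factor of $\rad\Delta(a)$, then $\hgt b<\hgt a$.
\item[(ii)] If $\Delta(b)$ occurs in the filtration of $K(a)$, then $\hgt b>\hgt a$.
\item[(iii)] For $M\in\cC$ and $t\in\Z$, only finitely many composition factors of $M$, counted with multiplicity, have height at least $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a strictly increasing function $h\colon\Pi\to\Z$. For a large integer $c$, put
\[
\hgt(\pi,d)=c\,h(\pi)-d .
\]
It suffices to check (i) and (ii) for the finitely many $a=(\pi,0)$. Let $b=(\sigma,d)$.

In (i), if $\sigma=\pi$ then $d>0$, because $\hom(P(\pi),\Delta(\pi))=B_\pi=\kk\oplus(B_\pi)_{>0}$. Otherwise $\sigma<\pi$, and $d$ is bounded below because $\Delta(\pi)$ is. In (ii), we have $\sigma>\pi$ and only finitely many $d$ occur. So (i) and (ii) hold for large $c$. Property (iii) holds because each $\hom(P(\sigma),M)$ is bounded below and finite-dimensional in each degree.
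\end{proof}

Call $M\in\cC$ \emph{good} if $\Ext^1(\Delta(b),M)=0$ for all $b\in\Lambda$.

\begin{proposition}\label{good}
A module $M\in\cC$ has a $\nabla$-filtration if and only if it is good.
\end{proposition}

\begin{proof}
Let $(M_r)$ be a $\nabla$-filtration and fix $b$. The finite-dimensional spaces $\Hom(K(b),M_r)$ decrease and have zero intersection, so they vanish for large $r$. For such $r$ we get $\Ext^1(\Delta(b),M_r)=0$. Also $\Ext^1(\Delta(b),M/M_r)=0$ by (F3). So $M$ is good.

Conversely, let $M\ne0$ be good, and let $L(a)$ be a composition factor of maximal height. We claim that \emph{there is a surjection $f\colon M\to\nabla(a)$ with good kernel.}

Let $L(b)$ be any composition factor of $M$. By (i), $L(a)$ does not occur in $\rad\Delta(b)$, so $\Hom(\rad\Delta(b),\nabla(a))=0$. With (F3) this gives $\Ext^1(L(b),\nabla(a))=0$. Choose a finite length quotient $X$ of $M$ that contains $L(a)$ as a submodule. Then $\Ext^1(X/L(a),\nabla(a))=0$, so the inclusion $L(a)\subset\nabla(a)$ extends to $X$. We obtain a map $f\colon M\to\nabla(a)$ whose image contains $L(a)$.

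The map $P(a)\to L(a)\subset\nabla(a)$ lifts through $f$. By (ii) we have $\Hom(K(a),M)=0$, so the lift factors through $\Delta(a)$. By (F3), it follows that
\[
f_*\colon\Hom(D,M)\to\Hom(D,\nabla(a))
\]
is onto for every standard module $D$. Both functors of $D$ are exact on short exact sequences of $\Delta$-filtered modules. So $f_*$ is onto for every $\Delta$-filtered $D$. Taking for $D$ a projective cover of $\nabla(a)$ shows that $f$ is onto. Taking $D=\Delta(b)$ then gives $\Ext^1(\Delta(b),\ker f)=\operatorname{coker}f_*=0$. This proves the claim.

Iterating gives a chain $M=M_0\supset M_1\supset\cdots$ with proper costandard factors. Each step removes a composition factor of maximal height. By (iii), for any $t$ and all large $r$, the module $M_r$ has no composition factor of height at least $t$. Hence $\bigcap_rM_r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $Z$ be the centre of $H$. If a left Noetherian ring is a finite module over a central subring, that subring is Noetherian \cite[Theorem 3.7]{Mat}. So $Z$ is Noetherian. For $M\in\cC$, the $Z$-module $\ext^1(\Delta(\sigma),M)$ is a quotient of $\hom(K(\sigma),M)$, which embeds in a finite sum of shifts of $M$. Hence it is finitely generated.

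\emph{Existence.} Choose finitely many homogeneous generators $\xi_i\in\Ext^1(q^{d_i}\Delta(\sigma),M)$ of this $Z$-module. Together they define an extension
\[
0\to M\to E_\sigma M\to D\to0,\qquad D=\bigoplus_iq^{d_i}\Delta(\sigma).
\]
The connecting map $\hom(\Delta(\sigma),D)\to\ext^1(\Delta(\sigma),M)$ is $Z$-linear and its image contains every $\xi_i$, so it is onto. Since $\ext^1(\Delta(\sigma),D)=0$, we get $\ext^1(\Delta(\sigma),E_\sigma M)=0$.

List the elements strictly below $\pi$ as $\sigma_1,\dots,\sigma_s$, so that $\sigma_i\not<\sigma_j$ for $i<j$. Put
\[
T=E_{\sigma_s}\cdots E_{\sigma_1}\Delta(\pi).
\]
Step $i$ kills $\ext^1(\Delta(\sigma_i),-)$, and by (F4) the later steps keep it zero. For $\sigma\not<\pi$, (F4) gives $\ext^1(\Delta(\sigma),T)=0$ directly. So $T$ is good, hence tilting.

Endomorphism rings in $\cC$ are finite-dimensional, so every module is a finite sum of indecomposables. Summands of tilting modules are tilting, by (F4) and Proposition~\ref{good}. By \eqref{mult}, exactly one summand in such a decomposition of $T$ involves $\Delta(\pi)$, and it has the required multiplicities. Call it $T(\pi)$.

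\emph{Classification.} Let $T'$ be any indecomposable tilting module. Choose $\pi$ maximal such that a shift of $\Delta(\pi)$ occurs in its $\Delta$-filtration. After shifting $T'$, some factor $T'_r/T'_{r+1}$ is $\Delta(\pi)$. By (F4), $T'_r\cong T'_{r+1}\oplus\Delta(\pi)$. So $\Delta(\pi)$ embeds in $T'$ with $\Delta$-filtered quotient. The same holds for $T(\pi)$.

Both modules are good, so the identity of $\Delta(\pi)$ extends to maps $T'\to T(\pi)$ and $T(\pi)\to T'$. Neither composite is nilpotent, so both are invertible by Fitting's lemma. Thus $T'\cong T(\pi)$. This proves the uniqueness and the decomposition statement.

\emph{Endomorphisms.} By \eqref{mult}, $\hom(T(\pi),\nabla(\pi))$ is one-dimensional. The action on it defines a graded algebra map $\chi\colon\eend(T(\pi))\to\kk$. A homogeneous element outside $\ker\chi$ has degree zero and is not nilpotent, so it is invertible. Hence $\ker\chi$ is the unique maximal graded left ideal.
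\end{proof}

\begin{example}
The hypothesis on the centre cannot simply be dropped from Theorem~\ref{A}. Let $H=\left(\begin{smallmatrix}\kk&0\\ \kk[z]&\kk[z]\end{smallmatrix}\right)$ with $\deg z=1$. An object of $\cC$ is a graded linear map $M^1\to M^2$ from a finite-dimensional space to a finitely generated $\kk[z]$-module. For the order $1<2$, the algebra is affine quasi-hereditary, with $\Delta(1)=(\kk\to0)$ and $K(1)=\Delta(2)=(0\to\kk[z])$. Since $\ext^1(\Delta(1),M)=\operatorname{coker}(M^1\to M^2)$, good modules are finite-dimensional, and $T(2)$ does not exist. So Theorem~\ref{B} covers algebras for which the proof by tilting modules is unavailable.
\end{example}

\section{The Arakawa--Suzuki functor}

\subsection*{Definitions}

Let $\kk=\C$ and $\g=\mathfrak{gl}_m$, with matrix units $e_{kl}$, strictly triangular subalgebras $\n_\pm$ and vector representation $V$. Let $\varepsilon_k$ be the standard basis of $\Z^m$, let $\le$ be the dominance order, and put $\rho=(0,-1,\dots,1-m)$. Let $R=\C[[z_1,\dots,z_m]]$, with maximal ideal $\m$.

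The category $\Ot$ consists of the finitely generated, locally $\n_+$-finite $U(\g)\otimes R$-modules $M=\bigoplus_{\gamma\in\Z^m}M_\gamma$ such that $e_{kk}$ acts on $M_\gamma$ by $\gamma_k+z_k$. Let $\Mt(\mu)$ be the deformed Verma module of highest weight $\mu-\rho$. Let $M(\mu)=\Mt(\mu)/\m\Mt(\mu)$, with simple quotient $L(\mu)$ and contragredient dual $M(\mu)^\vee$.

We use the following standard facts \cite{So,Fi}. The category $\Ot$ is the direct sum of blocks $\Ot_\lambda$, for $\lambda$ dominant, with simple objects $L(\mu)$, $\mu\in S_m\lambda$. Each object $M$ is Noetherian, has weight spaces finite over $R$, and is the limit of the finite length modules $M/\m^rM$. It is a quotient of a projective $P$ with a finite filtration by deformed Verma modules. The module $\Mt(\rho)\otimes V^{\otimes n}$ is projective.

Deformed Verma modules are free over $R$, so $P/\m P$ has a Verma filtration with the same multiplicities. By \cite[Theorem 3.7]{Hu}, these equal $\dim\Hom(P,M(\mu)^\vee)$. Thus $\Ot_\lambda$ satisfies the hypotheses on $\mathcal A$ in Lemma~\ref{count}, with $\Delta(\mu)=\Mt(\mu)$ and $\nabla(\mu)=M(\mu)^\vee$.

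The degenerate affine Hecke algebra $H_n$ is generated by $\C S_n$ and $\C[x_1,\dots,x_n]$, subject to $x_{i+1}s_i=s_ix_i+1$ and $x_ps_i=s_ix_p$ for $p\ne i,i+1$. By \cite{AS} it acts on the right on $\Mt(\rho)\otimes V^{\otimes n}$. Number the tensor factors $0,\dots,n$. Then $S_n$ permutes the copies of $V$, and
\[
x_i=\sum_{0\le p<i}\sum_{k,l}e_{kl}^{(p)}e_{lk}^{(i)}=\tfrac12\bigl(C^{[0,i]}-C^{[0,i-1]}-m\bigr).
\]
Here $C^{[0,i]}$ is the Casimir element $C=\sum e_{kl}e_{lk}$ acting on the product of the factors $0,\dots,i$. The \emph{Arakawa--Suzuki functor} is the exact functor
\[
\Phi=\Hom_{\Ot}(\Mt(\rho)\otimes V^{\otimes n},-).
\]

Fix $\lambda$ as in Theorem~\ref{C}. Let $\beta$ be the multiset union of the intervals $\{1-k,\dots,\lambda_k-1\}$ for $1\le k\le m$, and let $n$ be its size. Permuting the $\lambda_k$ does not change $\beta$. The algebra $\Hb$ is the completion of $H_n$ at the maximal ideal of its centre $\C[x]^{S_n}$ defined by $\beta$. Inside it, the completion of $\C[x]$ is
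\[
\prod_w\C[[x_1-w_1,\dots,x_n-w_n]],
\]
where $w$ runs over the orderings of $\beta$. Let $e(w)$ be the identity element of the factor indexed by $w$. On a finite-dimensional $\Hb$-module it is the projection onto the generalized $w$-eigenspace of $(x_1,\dots,x_n)$.

\subsection*{Proof of Theorem~\ref{C}}

Throughout, $\mu$ and $\mu'$ lie in $S_m\lambda$.

\emph{Step 1: invariants and coinvariants.} For $X\in\Ot$, the natural map $X_0^{\n_+}\to(X/\n_-X)_0$ is bijective. Indeed, if $X\in\Ot_\rho$, then all weights of $X$ are $\le0$ and both sides equal $X_0$. If $X$ lies in another block, the left side is $\Hom(\Mt(\rho),X)=0$. The right side then vanishes by Nakayama's lemma, since its reduction modulo $\m$ is dual to $\Hom(M(\rho),(X/\m X)^\vee)=0$.

Adjunction therefore gives
\begin{equation}\label{two}
\Phi M=X_0^{\n_+}=(X/\n_-X)_0,\qquad X=(V^*)^{\otimes n}\otimes M .
\end{equation}
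Here $S_n$ permutes the copies of $V^*$, and $x_i=\frac12(C_i-C_{i-1}-m)$, where $C_i$ is $C$ acting on the product of the last $n-i$ copies of $V^*$ with $M$. To see this, view an element of $\Phi M$ as a $\g$-map $\Mt(\rho)\otimes V^{\otimes i}\to(V^*)^{\otimes(n-i)}\otimes M$, and note that it commutes with $C$.

If $\m M=0$, then $X^\vee=(V^*)^{\otimes n}\otimes M^\vee$, and the $\n_+$-invariants of $X^\vee$ are dual to the $\n_-$-coinvariants of $X$. Transposition fixes $C$. So \eqref{two} gives a perfect pairing between $\Phi(M^\vee)$ and $\Phi M$ for which all $s_i$ and $x_i$ are self-adjoint.

\emph{Step 2: a triangular basis.} Let $f_1,\dots,f_m$ be the dual basis of $V^*$, so that $e_{kl}f_p=-\delta_{kp}f_l$. Let $v$ be the highest weight generator of $\Mt(\mu)$. Put $\nu=\mu-\rho$; all $\nu_k$ are positive. By the tensor identity, $(V^*)^{\otimes n}\otimes Rv$ maps isomorphically onto the $\n_-$-coinvariants of $(V^*)^{\otimes n}\otimes\Mt(\mu)$. Thus $\Phi\Mt(\mu)$ has the $R$-basis
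\[
u_j=[f_{j_1}\otimes\dots\otimes f_{j_n}\otimes v],
\]
indexed by the words $j$ in which each letter $k$ occurs $\nu_k$ times. Write
\[
C=c(e_{11},\dots,e_{mm})+2\sum_{k<l}e_{lk}e_{kl},\qquad c(\gamma)=\sum_k\gamma_k(\gamma_k+m+1-2k).
\]
Split $u_j=[y\otimes t]$ after the $i$th factor. The diagonal matrices act on $t$ by $\gamma^i=z+\sum_{p\le i}\varepsilon_{j_p}$. Since $e_{lk}\in\n_-$ for $k<l$, in the coinvariants we have
\[
C_iu_j=c(\gamma^i)\,u_j-2\sum_{k<l}[e_{lk}y\otimes e_{kl}t].
\]
Each term of the last sum exchanges a letter $l$ with a later, smaller letter $k$. So it involves only words lexicographically smaller than $j$. Since $\frac12(c(\gamma+\varepsilon_k)-c(\gamma)-m)=\gamma_k+1-k$, we obtain
\begin{equation}\label{tri}
x_iu_j\in\bigl(w(j)_i+z_{j_i}\bigr)u_j+\sum_{j'<j}Ru_{j'},\qquad w(j)_i=\#\{p\le i: j_p=j_i\}-j_i .
\end{equation}
Every $w(j)$ is an ordering of $\beta$. Hence the action of $H_n$ on $\Phi N$ extends to $\Hb$ for every $N\in\Ot_\lambda$ of finite length. It then extends, functorially, on $\Phi N=\varprojlim\Phi(N/\m^rN)$ for every $N\in\Ot_\lambda$.

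\emph{Step 3: the leading eigenvalue.} Let $j^\mu=1^{\nu_1}2^{\nu_2}\cdots m^{\nu_m}$ be the smallest word. Put $u=u_{j^\mu}$ and $e_\mu=e(w(j^\mu))$. We prove three statements.
\begin{itemize}
\item[(a)] $\Phi\Mt(\mu)=\Hb u$ and $e_\mu u=u$.
\item[(b)] Unless $\mu\le\mu'$, the idempotent $e_\mu$ kills $\Phi M(\mu')$, $\Phi(M(\mu')^\vee)$ and $\Phi\Mt(\mu')$. It has rank one on $\Phi M(\mu)$ and on $\Phi(M(\mu)^\vee)$.
\item[(c)] $e_\mu Y\ne0$ for every nonzero submodule $Y\subset\Phi(M(\mu)^\vee)$.
\end{itemize}

For (a), formula \eqref{tri} says that $(x_i-w(j^\mu)_i)u=z_{j^\mu_i}u$. So $e_\mu u=u$. Every letter occurs in $j^\mu$, so power series in the $x_i-w(j^\mu)_i$ produce all of $Ru$. Finally, $S_n$ permutes the $u_j$ transitively. This proves (a). It follows that $\Phi$ sends projectives, and hence all objects of $\Ot_\lambda$, to finitely generated $\Hb$-modules.

For (b), put $\nu'=\mu'-\rho$. By \eqref{tri}, $\dim e_\mu\Phi M(\mu')$ is the number of words $j$ of content $\nu'$ with $w(j)=w(j^\mu)$. The first $\nu_1+\dots+\nu_k$ entries of $w(j^\mu)$ are greater than $-k$. The first occurrence of a letter $l>k$ in $j$ produces the entry $1-l\le-k$. So the first $\nu_1+\dots+\nu_k$ letters of such a word $j$ are at most $k$. This gives
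\[
\nu_1+\dots+\nu_k\le\nu'_1+\dots+\nu'_k\quad\text{for all }k,
\]
that is, $\mu\le\mu'$. If $\mu=\mu'$, it forces $j=j^\mu$. This proves (b) for $M(\mu')$. It follows for $M(\mu')^\vee$, which has the same composition factors, and for $\Mt(\mu')$ by Nakayama's lemma.

For (c), let $\bar u$ be the image of $u$ in $\Phi M(\mu)$. It generates $\Phi M(\mu)$ over $\C S_n$, so some $y\in Y$ pairs nontrivially with $\bar u$. The $x_i$ are self-adjoint, hence so is $e_\mu$. Thus $\langle e_\mu y,\bar u\rangle=\langle y,\bar u\rangle\ne0$.

\emph{Step 4: conclusion.} The composition factors of $\rad M(\mu)$ are modules $L(\mu')$ with $\mu'<\mu$. By (b), $e_\mu$ kills their images under $\Phi$, but it does not kill $\Phi M(\mu)$. So $\Phi L(\mu)\ne0$ for all $\mu$, and $\Phi$ is faithful on $\Ot_\lambda$.

Let $g\colon\Phi\Mt(\mu)\to\Phi(M(\mu')^\vee)$ be a nonzero homomorphism. By (a), $g(u)=e_\mu g(u)\ne0$, so $\mu\le\mu'$ by (b). By (c), $e_{\mu'}$ does not kill the image of $g$. So it does not kill $\Phi\Mt(\mu)$, and $\mu'\le\mu$ by (b). Thus $\mu=\mu'$, and $g$ is determined by the vector $g(u)$ in the line $e_\mu\Phi(M(\mu)^\vee)$. We have shown that
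\[
\dim\Hom\bigl(\Phi\Mt(\mu),\Phi(M(\mu')^\vee)\bigr)\le\delta_{\mu\mu'}.
\]
Lemma~\ref{count}, with $N_r=N/\m^rN$, now shows that $\Phi$ is fully faithful. \qed

\end{document}
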